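\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bL}{\mathbf L}
\newcommand{\uno}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
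\numberwithin{equation}{section}

\title[Subsolutions of weakly coupled HJ systems]
{A short proof of the Lagrangian characterization of subsolutions
to weakly coupled Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitake, Siconolfi, Tran and Yamada characterized the subsolutions of a
weakly coupled convex Hamilton--Jacobi system by an estimate involving
a random action functional, and represented the maximal subsolutions by
minimizing this functional. We give a short proof of these results
under the original hypotheses. The estimate is obtained by integrating
a difference quotient up to a stopping time and applying Fatou's lemma.
Stopping times, controls and subsolutions are never approximated, and
neither martingales nor generalized gradients are needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the weakly coupled Hamilton--Jacobi system
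\begin{equation}\label{HJ}\tag{HJ$\al$}
H_i(x,Du_i)+(\La\bu)_i=\al \quad\text{in }\T^N,\qquad i=1,\dots,M.
\end{equation}
The unknown is $\bu=(u_1,\dots,u_M)$, the Hamiltonians are continuous,
convex and superlinear, $\al$ is a real parameter, and $-\La$ generates
a Markov chain on the set of indices.

For a single equation, weak KAM theory starts from the fact that the
subsolutions are the functions whose increments along curves are
bounded by the Lagrangian action, see \cite{Fa}. For systems, the
critical value and the large time behavior were studied in
\cite{CLLN,MT}, and the Aubry set was introduced by PDE methods in
\cite{DZ1}. The Lagrangian side is due to Mitake, Siconolfi, Tran and
Yamada \cite{MSTY}. In their action functional the Markov chain selects
the Lagrangian, while the curve and the terminal time may react to the
past of the chain. Their main result is that an estimate by this
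functional characterizes the subsolutions, and that minimizing it
produces the maximal ones. The cycle description of the Aubry set in
\cite{ISZ} rests on this result.

Most of the work in \cite{MSTY} goes into the estimate, because the
random terminal time prevents exchanging the time integral with the
expectation. The stopping time is approximated by simple ones, the
control by piecewise constant ones in the Skorohod metric, and the
values of the latter by simple random variables. A chain rule for
Clarke gradients is applied on each piece, and the three approximations
are then removed. Davini, Siconolfi and Zavidovique later proved a
Dynkin formula for Lipschitz functions along a wider class of random
curves \cite[Theorem 4.7]{DSZ}, see also \cite{DZ2}. It concerns
deterministic times, so an optional stopping argument has to be added
to reach the estimate. A further route, standard in stochastic control,
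is to mollify the subsolution, construct the associated Dynkin
martingale and apply the optional sampling theorem.

We replace all of this by the identity
\begin{equation}\label{average}
\int_0^\tau\frac{Y(s)-Y(s+h)}h\,ds
=\frac1h\int_0^h\big(Y(s)-Y(\tau+s)\big)\,ds ,
\end{equation}
valid for any bounded measurable function $Y$ and any $\tau\ge0$, $h>0$.
We take for $Y$ the value of the subsolution along the random curve. As
$h\to0$, the right side tends to the increment $Y(0)-Y(\tau)$ that we
want to bound. On the left side the stopping time enters only through
the event $\{s<\tau\}$, which is known at the deterministic time $s$.
The ordinary Markov property therefore applies, and Fatou's lemma gives
the estimate. The subsolution needs to be examined only along straight
segments.

Averaging over a short time window is a classical device in
probability, which appears in Meyer's approximate Laplacians \cite{Me}
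and in Kurtz's conditioned shifts \cite{Ku}. Our contribution is to
apply it directly to a nonsmooth subsolution, for which a one--sided
bound on difference quotients is enough. For the representation formula
we keep the idea of \cite{MSTY} of putting a segment in front of almost
optimal controls, and we shorten its execution. A single deterministic
lemma then yields both the representation formula and the converse of
the estimate. The inequality in that lemma is a stationary version,
restricted to segments, of the one satisfied by subsolutions in
Zavidovique's work on twisted Lax--Oleinik operators \cite{Za}.

Section \ref{setting} contains the assumptions and Section \ref{random}
the probabilistic notions. The estimate is proved in Section
\ref{estimate}. Section \ref{subsol} treats the representation formula,
the admissible values and the characterization of subsolutions.
Together they give Theorems 4.1, 5.2, 5.5, 5.6 and 5.7 of \cite{MSTY},
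numbered as in the arXiv version, without using any result of that
paper. Two brief appendices verify elementary facts on matrices and on
measurability.

\section{Setting and assumptions}\label{setting}

Functions on $\T^N=\R^N/\Z^N$ are viewed as periodic functions on
$\R^N$. Vectors of $\R^M$ are compared componentwise and measured in
the maximum norm $\|\cdot\|$. We write $\be_i$ for the canonical basis
and $\uno=(1,\dots,1)$. As in \cite{MSTY}, we assume:
\begin{itemize}
\item[\bf(H1)] each $H_i:\T^N\times\R^N\to\R$ is continuous, and is
convex and superlinear in the second variable;
\item[\bf(H2)] $\La_{ij}\le0$ for $i\ne j$, and $\La\uno=0$;
\item[\bf(H3)] $\La$ is irreducible: for each nonempty proper set $J$
of indices, $\La_{ij}\neq0$ for some $i\in J$, $j\notin J$.
\end{itemize}
By convexity and compactness, the growth of $H_i$ is uniform in $x$.
The Lagrangians $L_i(x,q)=\max_p\,(p\cdot q-H_i(x,p))$ are continuous,
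and
\begin{equation}\label{dual}
H_i(x,p)=\sup_q\,\big(p\cdot q-L_i(x,q)\big).
\end{equation}
We put $\bL=(L_1,\dots,L_M)$. By {\bf(H2)}, for $h>0$ the matrix
$e^{-h\La}$ is stochastic with positive diagonal entries, and
\begin{equation}\label{matrix}
\|(I-e^{-h\La})\bb\|\le h\,\|\La\bb\|\quad(\bb\in\R^M),
\qquad \lim_{h\to0}\frac{I-e^{-h\La}}h=\La ,
\end{equation}
see Appendix \ref{matrices}.

\begin{Definition}
A continuous function $\bu:\T^N\to\R^M$ is a (viscosity)
\emph{subsolution} of \eqref{HJ} if
\[
H_i(x,p)+(\La\bu(x))_i\le\al\qquad\text{for all $i$, $x$ and }p\in D^+u_i(x),
\]
where $p\in D^+u_i(x)$ means that
$u_i(z)\le u_i(x)+p\cdot(z-x)+o(|z-x|)$ as $z\to x$. It is a
\emph{solution} if, in addition, the opposite inequality holds for all
$p\in-D^+(-u_i)(x)$.
\end{Definition}

Adding a multiple of $\uno$ to a subsolution gives a subsolution. The
\emph{critical value} $\gamma$ is the infimum of the $\al$ for which
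subsolutions exist. We quote one fact about systems. It is used only to
know that there is a subsolution when $\al=\gamma$, and it is the only
place where {\bf(H3)} matters.

\begin{Proposition}[\cite{DZ1}]\label{critical}
The value $\gamma$ is finite, and \eqref{HJ} has a subsolution for
every $\al\ge\gamma$.
\end{Proposition}

The set of \emph{admissible values} at $y\in\T^N$ is
\[
F_\al(y)=\{\bu(y)\mid \bu\text{ is a subsolution of \eqref{HJ}}\}.
\]
The \emph{Aubry set} $\A$ consists of the points $y$ such that, for
each $\bb\in F_\gamma(y)$, the maximal subsolution of (HJ$\gamma$) with
value $\bb$ at $y$ is a solution.

Replacing $H_i$ by $H_i-\al$ changes $L_i$ into $L_i+\al$. We therefore
keep $\al$ in the statements and \emph{take $\al=0$ in all proofs}.

\section{The random frame}\label{random}

\subsection{Measures on paths}
Let $\D$ be the set of cadlag paths $\om:[0,\infty)\to\{1,\dots,M\}$.
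Let $\F_t$ be the $\sigma$--algebra generated by the evaluations
$\om(s)$, $s\le t$, and $\F$ the one generated by all evaluations. The
shift $\phi_h\om=\om(\cdot+h)$ sends evaluations to evaluations, so it
is measurable and
\begin{equation}\label{shift}
\phi_h^{-1}(\F_t)\subset\F_{t+h}.
\end{equation}

For a probability vector $\ba\in\R^M$, let $\PP_\ba$ be the law of the
Markov chain with generator $-\La$ and initial distribution $\ba$, see
\cite[Chapter 2]{No}. It is the probability measure on $\F$ with the
following values on cylinders, where $t_1<\dots<t_k$:
\begin{equation}\label{cyl}
\PP_\ba\big(\om(t_1)=j_1,\dots,\om(t_k)=j_k\big)
=(\ba\,e^{-t_1\La})_{j_1}\prod_{l=2}^k
\big(e^{-(t_l-t_{l-1})\La}\big)_{j_{l-1}j_l}.
\end{equation}
The expectation is denoted by $\E_\ba$, and we write $\PP_i$, $\E_i$
when $\ba=\be_i$. Thus $\PP_\ba=\sum_ia_i\PP_i$ and
\begin{equation}\label{mean}
\E_i\,b_{\om(s)}=(e^{-s\La}\bb)_i\qquad(\bb\in\R^M).
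\end{equation}
A set is \emph{null} if it is null for every $\PP_i$, and ``a.s.''
refers to this notion. The indicator of a set $E$ is $\I_E$. We need
the Markov property at deterministic times, in two familiar forms.

\begin{Lemma}\label{markov}
Let $s\ge0$, $h>0$, and let $\bg:\D\to\R^M$ be bounded and
$\F_s$--measurable. Then
\begin{align}
\E_\ba\big[g_{\om(s+h)}\big]&=\E_\ba\big[(e^{-h\La}\bg)_{\om(s)}\big],
\label{M1}\\
\PP_i(\phi_h^{-1}E)&=\sum_j(e^{-h\La})_{ij}\,\PP_j(E)
\qquad\text{for all }E\in\F. \label{M2}
\end{align}
\end{Lemma}

\begin{proof}
For \eqref{M1} it suffices to take $\bg=\I_E\,\be_j$ with $E\in\F_s$.
Both identities then compare two finite measures in the variable $E$.
By \eqref{cyl} they hold on cylinders, taken with last time $s$ in the
case of \eqref{M1}. With the empty set, these cylinders form
$\pi$--systems that generate $\F_s$ and $\F$ respectively, and contain
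a finite partition of $\D$. So the measures coincide.
\end{proof}

\subsection{Stopping times and controls}
A \emph{stopping time} is a function $\tau:\D\to[0,\infty)$ with
$\{\tau\le t\}\in\F_t$ for all $t$. A \emph{control} is a map
$\Xi:[0,\infty)\times\D\to\R^N$ such that
\begin{itemize}
\item[(i)] $\Xi(\cdot,\om)$ is cadlag for each $\om$, and
$\Xi(s)=\Xi(s,\cdot)$ is $\F_s$--measurable for each $s$;
\item[(ii)] for each $T$ there is a constant $R$ with
$\sup_{[0,T]}|\Xi|\le R$ a.s.
\end{itemize}
These are the controls of \cite{MSTY}, see Appendix \ref{paths}. The
\emph{trajectory} of $\Xi$ from $x$ is
\[
X(s)=x+\int_0^s\Xi(t)\,dt ,
\]
and $X(s)$ is $\F_s$--measurable. A pair $(\tau,\Xi)$, made of a
bounded stopping time and a control, \emph{joins $x$ to $y$} if
$X(\tau)=y$ in $\T^N$ a.s. In the notation of \cite{MSTY} this reads
$\Xi\in\mathcal K(\tau,y-x)$.

\section{The estimate for subsolutions}\label{estimate}

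The goal of this section is the following result.

\begin{Theorem}\label{est}
Let $\bu$ be a subsolution of \eqref{HJ}, $\ba$ a probability vector,
$\tau$ a bounded stopping time, and $X$ the trajectory of a control
$\Xi$ from a point $x$. Then
\begin{equation}\label{main}
\E_\ba\big[u_{\om(0)}(x)-u_{\om(\tau)}(X(\tau))\big]
\le\E_\ba\left[\int_0^\tau\big(L_{\om(s)}(X(s),-\Xi(s))+\al\big)\,ds\right].
\end{equation}
\end{Theorem}

We first record what the subsolution property says about the quotient
\begin{equation}\label{quot}
\begin{split}
\Delta_h\bu(x,q)&:=\frac{\bu(x)-e^{-h\La}\bu(x+hq)}h\\
&\phantom{:}=\frac{\bu(x)-\bu(x+hq)}h+\frac{I-e^{-h\La}}h\,\bu(x+hq).
\end{split}
\end{equation}
If $\bu$ is continuous, the last term is bounded by
$\|\La\bu\|_\infty$ and tends to $\La\bu(x)$ as $h\to0$, by
\eqref{matrix}.

\begin{Lemma}\label{dini}
A subsolution $\bu$ of \eqref{HJ} is Lipschitz continuous and satisfies
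\[
\limsup_{h\to0^+}\Delta_h\bu(x,q)\le\bL(x,-q)+\al\uno
\qquad\text{for all }x,\ q.
\]
\end{Lemma}

\begin{proof}
The argument is the usual scalar one. Since $\La\bu$ is bounded and the
$H_i$ are coercive, there is $\ell>0$ such that all elements of all the
sets $D^+u_i(x)$ have norm less than $\ell$. For fixed $z$, the
function $u_i-\ell\,|\cdot-z|$ attains its maximum over $\R^N$. A
maximum point $x\neq z$ would give an element of $D^+u_i(x)$ of norm
$\ell$. So the maximum is at $z$, and $u_i$ is $\ell$--Lipschitz.

Fix $i$ and $q$. Wherever $u_i$ is differentiable,
\[
-Du_i(x)\cdot q\le L_i(x,-q)+H_i(x,Du_i(x))
\le L_i(x,-q)-(\La\bu(x))_i=:f(x).
\]
By the theorems of Rademacher and Fubini, for a.e.\ $x$ this applies at
$x+sq$ for a.e.\ $s$. For such $x$, integration gives
\[
u_i(x)-u_i(x+hq)\le\int_0^hf(x+sq)\,ds .
\]
Both sides are continuous in $x$, so the inequality holds for every
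$x$. Insert it in \eqref{quot} and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Let $\ell$ be a Lipschitz constant of the $u_i$. Choose $T$ and $R$
with $\tau\le T$ and $\sup_{[0,T+1]}|\Xi|\le R$ a.s. For
$s\in[0,T]$ and $0<h\le1$, set
\[
r_h(s)=\frac1h\int_0^h|\Xi(s+t)-\Xi(s)|\,dt .
\]
Then $r_h(s)\le2R$ a.s., and $r_h(s)\to0$ as $h\to0$ because $\Xi$ is
right continuous. The process $Y(s)=u_{\om(s)}(X(s))$ is bounded and
right continuous. Since $|X(s+h)-X(s)-h\,\Xi(s)|\le h\,r_h(s)$, it
satisfies
\[
Y(s+h)\ge u_{\om(s+h)}\big(X(s)+h\,\Xi(s)\big)-\ell\,h\,r_h(s).
\]
The vector $\bg=\I_{\{s<\tau\}}\,\bu(X(s)+h\,\Xi(s))$ is bounded and
$\F_s$--measurable, so \eqref{M1} gives
\[
\E_\ba\left[\I_{\{s<\tau\}}\frac{Y(s)-Y(s+h)}h\right]
\le\E_\ba\Big[\I_{\{s<\tau\}}
\Big(\big(\Delta_h\bu(X(s),\Xi(s))\big)_{\om(s)}+\ell\,r_h(s)\Big)\Big].
\]
Integrate over $s\in[0,T]$ and use Fubini's theorem. On the left apply
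\eqref{average}, which holds for each $\om$ because both of its sides
equal $h^{-1}\big(\int_0^\tau Y+\int_0^hY-\int_0^{\tau+h}Y\big)$. The
result is
\begin{multline*}
\E_\ba\left[\frac1h\int_0^h\big(Y(s)-Y(\tau+s)\big)\,ds\right]\\
\le\E_\ba\left[\int_0^\tau
\Big(\big(\Delta_h\bu(X(s),\Xi(s))\big)_{\om(s)}+\ell\,r_h(s)\Big)\,ds\right].
\end{multline*}
Let $h\to0$. The left side tends to $\E_\ba[Y(0)-Y(\tau)]$ by right
continuity and dominated convergence. The integrand on the right is
a.s.\ bounded by $3\ell R+\|\La\bu\|_\infty$, and by Lemma \ref{dini}
its upper limit is at most $L_{\om(s)}(X(s),-\Xi(s))$. Fatou's lemma
gives \eqref{main}.
\end{proof}

\section{Representation of subsolutions}\label{subsol}

Fix $\al\ge\gamma$, $y\in\T^N$ and an arbitrary $\bb\in\R^M$. The
\emph{cost} of a pair $(\tau,\Xi)$ started at $x$ is the a.s.\ bounded
random variable
\[
c(x;\tau,\Xi)=\int_0^\tau\big(L_{\om(s)}(X(s),-\Xi(s))+\al\big)\,ds+b_{\om(\tau)} .
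\]
Define $\bv=(v_1,\dots,v_M)$ by
\begin{equation}\label{formula}
v_i(x)=\inf\big\{\E_i\,c(x;\tau,\Xi)\mid(\tau,\Xi)\text{ joins $x$ to $y$}\big\}.
\end{equation}

\begin{Theorem}\label{rep}
The function $\bv$ is a subsolution of \eqref{HJ} with $\bv(y)\le\bb$.
Every subsolution $\bu$ with $\bu(y)\le\bb$ satisfies $\bu\le\bv$.
\end{Theorem}

The proof relies on a deterministic criterion, in which no regularity
is assumed.

\begin{Lemma}\label{segment}
Let $\bu:\T^N\to\R^M$ be any function such that, for all $x$, $q$ and
$h>0$,
\begin{equation}\label{seg}
\bu(x)\le e^{-h\La}\bu(x+hq)+\int_0^he^{-s\La}\big(\bL(x+sq,-q)+\al\uno\big)\,ds .
\end{equation}
Then $\bu$ is a subsolution of \eqref{HJ}.
\end{Lemma}

\begin{proof}
Let $C$ bound $\|\bL(x,q)\|$ for $|q|\le1$. For such $q$, the integral
in \eqref{seg} is at most $Ch\uno$. Any two points $x$, $z$ of the
torus satisfy $z=x+h_0q$ with $h_0=\sqrt N$ and some $|q|\le1$. Hence
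\[
\bu(x)\le e^{-h_0\La}\bu(z)+Ch_0\uno\qquad\text{for all }x,\ z.
\]
Fixing $z$ shows that $\bu$ is bounded above. Fixing $x$ then shows
that each $u_i$ is bounded below, because $(e^{-h_0\La})_{ii}>0$ and
the other entries are nonnegative. Next, for $x\ne z$ in $\R^N$, take
$h=|z-x|$ and $q=(z-x)/h$. By \eqref{seg} and \eqref{matrix},
\[
\bu(x)-\bu(z)\le\big(\|\La\bu\|_\infty+C\big)\,|z-x|\,\uno ,
\]
so $\bu$ is Lipschitz continuous.

Finally let $p\in D^+u_i(x)$, so that
$u_i(x)-u_i(x+hq)\ge-h\,p\cdot q+o(h)$ for every $q$. Divide
\eqref{seg} by $h$ and let $h\to0$. By \eqref{quot} we obtain
\[
-p\cdot q+(\La\bu(x))_i\le L_i(x,-q).
\]
As $q$ is arbitrary, \eqref{dual} gives $H_i(x,p)+(\La\bu(x))_i\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
If $\bu$ is a subsolution with $\bu(y)\le\bb$, then Theorem \ref{est}
with $\ba=\be_i$ gives $u_i\le v_i$. Such a $\bu$ exists, since we may
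add a multiple of $\uno$ to the subsolution of Proposition
\ref{critical}. Hence $v_i>-\infty$. The pair $\tau\equiv1$,
$\Xi\equiv y-x$ shows that $v_i(x)<+\infty$, and the pair
$\tau\equiv0$, $\Xi\equiv0$ shows that $\bv(y)\le\bb$. By Lemma
\ref{segment}, it remains to check that $\bv$ satisfies \eqref{seg}.

Fix $x$, $q$, $h>0$, $\eps>0$, and put $z=x+hq$. For each $j$ choose a
pair $(\tau_j,\Xi_j)$ joining $z$ to $y$ whose cost $c_j$ satisfies
$\E_jc_j\le v_j(z)+\eps$. We move with velocity $q$ until time $h$ and
then follow the pair selected by $\om(h)$. That is, on
$\{\om(h)=j\}$ we set
\[
\tau(\om)=h+\tau_j(\phi_h\om),\qquad
\Xi(s,\om)=\begin{cases}q&\text{if }s<h,\\
\Xi_j(s-h,\phi_h\om)&\text{if }s\ge h.\end{cases}
\]
By \eqref{shift} and $\{\om(h)=j\}\in\F_h$, the function $\tau$ is a
bounded stopping time and $\Xi$ satisfies condition (i) for controls.
By \eqref{M2}, the preimage of a null set under $\phi_h$ is null. So
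$\Xi$ inherits condition (ii), and $(\tau,\Xi)$ joins $x$ to $y$. Its
cost is
\[
\int_0^hL_{\om(s)}(x+sq,-q)\,ds+G(\phi_h\om),
\qquad\text{where }G(\om)=c_{\om(0)}(\om).
\]
Since $\E_jG=\E_jc_j$, formulas \eqref{mean} and \eqref{M2} give
\[
v_i(x)\le\int_0^h\big(e^{-s\La}\bL(x+sq,-q)\big)_i\,ds
+\sum_j(e^{-h\La})_{ij}\,\big(v_j(z)+\eps\big).
\]
Letting $\eps\to0$ proves \eqref{seg}.
\end{proof}

The description of the admissible values follows at once.

\begin{Theorem}\label{adm}
A vector $\bb$ belongs to $F_\al(y)$ if and only if
\begin{equation}\label{cycle}
\E_i\left[\int_0^\tau\big(L_{\om(s)}(X(s),-\Xi(s))+\al\big)\,ds
-b_i+b_{\om(\tau)}\right]\ge0
\end{equation}
for every $i$ and every pair $(\tau,\Xi)$ joining $y$ to $y$, where $X$
starts at $y$. In that case $\bv(y)=\bb$, and $\bv$ is the maximal
subsolution with value $\bb$ at $y$. If moreover $\al=\gamma$ and
$y\in\A$, then $\bv$ is a solution.
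\end{Theorem}

\begin{proof}
Condition \eqref{cycle} says that $\bv(y)\ge\bb$. If it holds, then by
Theorem \ref{rep} the subsolution $\bv$ has value $\bb$ at $y$.
Conversely, any subsolution $\bu$ with $\bu(y)=\bb$ satisfies
$\bu\le\bv$. This gives \eqref{cycle} and the maximality. The last
assertion is the definition of $\A$.
\end{proof}

We close with the characterization of subsolutions.

\begin{Theorem}\label{char}
A function $\bu:\T^N\to\R^M$ is a subsolution of \eqref{HJ} if and only
if
\[
\E_\ba\big[u_{\om(0)}(x)-u_{\om(\tau)}(z)\big]
\le\E_\ba\left[\int_0^\tau\big(L_{\om(s)}(X(s),-\Xi(s))+\al\big)\,ds\right]
\]
for all $x,z\in\T^N$, all probability vectors $\ba$ and all pairs
$(\tau,\Xi)$ joining $x$ to $z$, where $X$ starts at $x$.
\end{Theorem}

\begin{proof}
Necessity is Theorem \ref{est}. For sufficiency take $\ba=\be_i$,
$\tau\equiv h$, $\Xi\equiv q$ and $z=x+hq$. By \eqref{mean} the
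inequality becomes the $i$--th component of \eqref{seg}, and Lemma
\ref{segment} applies.
\end{proof}

\begin{Remark}
The infimum in \eqref{formula} does not change if we admit only pairs
that take finitely many values as functions of $\om$ and have piecewise
constant controls. Indeed, this class contains the constant pairs and
is stable under the construction in the proof of Theorem \ref{rep}. So
that proof identifies the restricted infimum with the same maximal
subsolution.
\end{Remark}

\appendix

\section{The matrices $e^{-h\La}$}\label{matrices}

For $\lambda=\max_i\La_{ii}$, the matrix $\lambda I-\La$ has
nonnegative entries. The power series of the exponential then shows
that, entrywise,
\[
e^{-h\La}=e^{-\lambda h}e^{h(\lambda I-\La)}\ge e^{-\lambda h}I .
\]
Also $e^{-h\La}\uno=\uno$, since $\La\uno=0$. Thus $e^{-h\La}$ is
stochastic with positive diagonal, and it does not increase the maximum
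norm. Both statements in \eqref{matrix} follow from
$I-e^{-h\La}=\int_0^he^{-s\La}\La\,ds$.

\section{Measurability on path spaces}\label{paths}

If $Z(s,\om)$ is right continuous in $s$ and measurable in $\om$, then
it is the pointwise limit of $Z(\lceil ns\rceil/n,\om)$, and so it is
jointly measurable. This justifies our use of Fubini's theorem and of
evaluations at $\tau$. The variable $X(s)-x$ is a limit of Riemann sums
of $\Xi$ on $[0,s]$, so it is $\F_s$--measurable.

In \cite{MSTY} a control is a Borel map from $\D$ to the Skorohod space
of $\R^N$--valued paths which satisfies (ii), and whose restriction to
each interval $[0,t]$ depends only on $\om|_{[0,t]}$. The Borel
$\sigma$--algebras of these Skorohod spaces are generated by the
evaluations \cite[Theorem 16.6]{Bi}. So Borel measurability means that
each $\Xi(s)$ is $\F$--measurable. Moreover, an $\F$--measurable
function is $\F_s$--measurable exactly when it depends only on
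$\om|_{[0,s]}$. Indeed, sets of $\F_s$ do not separate paths that agree
on $[0,s]$, and the map $\om\mapsto\om(\min\{\cdot,s\})$ is measurable
from $\F_s$ to $\F$. The two definitions of control therefore agree.

\end{document}
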